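\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{array,enumerate,microtype}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand*{\set}[1]{\{#1\}}
\newcommand*{\sat}{\mathrm{sat}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\sd}{\mathbin{\triangle}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\bf Strategyproof Proportional Representation \\ in Temporal Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In temporal voting, voters submit approval ballots in each of $T$ rounds, and every round has one winner. Serial dictatorship, which lets the $n$ voters choose in turn, is strategyproof and satisfies proportional justified representation (PJR) up to an additive loss. Borodin and Lueger asked whether it characterizes the strategyproof rules that are asymptotically proportional, and whether some strategyproof rules approach PJR faster than others. We answer both questions for deterministic rules, even if they see all ballots in advance. Given enough candidates, every strategyproof rule with additive loss $L$ has a fixed schedule that assigns each round to one voter. Any voter who approves at least three candidates per round then gets an approved winner in all but $O(L+1)$ of her own rounds, whatever the others report. It follows that the least possible value of $L+1$ is $\Theta(1+s(n-s)/n)$, where $s=T\bmod n$. Thus serial dictatorship is optimal up to a constant factor at every horizon. For rules that do not see future ballots, the same bound holds with two candidates. The schedule also has a cost in efficiency: on some profile, every voter's utility could be multiplied by almost $n-1$.
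\end{abstract}

\section{Introduction}
A hundred laboratories share a telescope, and one target is observed each night. Every laboratory lists the targets that it would be glad to have observed that night. If the most popular target is always chosen, then fifty-one laboratories with common interests get every night. A proportional rule avoids this by keeping track of who has been served and giving more weight to the others. But this record can be exploited. A laboratory that expects one of its targets to be chosen anyway can leave that target off its list. It obtains the observation, is recorded as unserved, and has more weight the next night. This kind of manipulation is known as free riding~\cite{lackner2023free}.

The standard measure of proportionality in this setting is \emph{proportional justified representation} (PJR)~\cite{bulteau2021justified,chandak2026proportional}. Its weak form concerns groups whose members approve a common candidate in every round. Such a group is owed a share of the rounds equal to its share of the electorate, rounded down. A round counts towards this share if some member approves the winner. The \emph{additive loss} of a rule is the largest number of rounds by which a group can fall short.

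There is a simple way to remove the incentive to lie. Under \emph{serial dictatorship}, the voters take turns, and the voter whose turn it is selects a candidate that she approves. Borodin and Lueger~\cite{borodin2026online} show that this rule is strategyproof and that its additive loss does not grow with the number of rounds. The loss does grow with the number of voters. After fifty nights, the fifty laboratories still waiting for their turn may have agreed every night and received nothing, although they are owed twenty-five nights. The rule also ignores every ballot but one in each round.

Borodin and Lueger leave two questions open. Does serial dictatorship characterize the strategyproof rules that are asymptotically proportional? And do some strategyproof rules converge to PJR faster than others? There is much room for alternatives. A rule could aggregate ballots within each round, let the order of the dictators depend on the ballots, or look ahead and trade rounds between groups. We show that none of this improves the additive loss by more than a constant factor, because a strategyproof rule with small loss already contains a fixed order of dictators.

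\subsection{Our Results}
All rules in this paper are deterministic. We assume no anonymity, neutrality, or efficiency. There are $n$ voters, $m$ candidates, and $T$ rounds, and $s=T\bmod n$.

\paragraph{A schedule of dictators (Section~\ref{sec:structure}).}
Consider a strategyproof rule with additive loss $L$, which may use all ballots of all rounds. We prove that there is an assignment of the rounds to the voters, independent of the ballots, with the following property. If the members of a group cast identical ballots with at least three candidates per round, then they approve the winner in all but $O(L+1+T/\sqrt m)$ of the rounds assigned to them (Theorem~\ref{thm:schedule}). The hidden constant is absolute. For rules with loss $o(T)$, this gives the characterization asked for by Borodin and Lueger, on ballots with at least three candidates and as $m$ grows (Corollary~\ref{cor:asymptotic}). We make no such claim for smaller ballots. The theorem extends to rules under which lying gains only a few rounds.

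\paragraph{Additive guarantees and efficiency (Section~\ref{sec:consequences}).}
Serial dictatorship has additive loss $\lfloor s(n-s)/n\rfloor$. For $m\geq T^2$, we show that no strategyproof rule improves on this by more than a constant factor and an additive constant (Theorem~\ref{thm:loss}). A loss of $\Omega(n)$ is already unavoidable with a constant number of candidates. We also show that a strategyproof, asymptotically proportional rule cannot be even approximately Pareto optimal. On some profile it gives each voter about $T/n$ rounds, while another outcome gives each voter about $T-T/n$ (Theorem~\ref{thm:efficiency}).

\paragraph{Two candidates (Section~\ref{sec:binary}).}
The preceding proofs use many candidates. For rules that do not see future ballots, a different argument gives the lower bound at every horizon with only two candidates (Theorem~\ref{thm:binary}). Table~\ref{tab:loss} collects the bounds.

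\begin{table}[!htbp]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}llll@{}}
\hline
\textbf{Information} & \textbf{Parameters} & \textbf{Additive loss} & \textbf{Reference}\\
\hline
Online & any & at most $\lfloor s(n-s)/n\rfloor$ & \cite{borodin2026online,hazon2026ranked}; Proposition~\ref{prop:schedules}\\
Offline & $m\geq T^2$ & at least $c\,s(n-s)/n-2$ & Theorem~\ref{thm:loss}\\
Offline & $m\geq m_0$, $T=\lfloor n/2\rfloor$ & at least $c\,T-1$ & Theorem~\ref{thm:loss}\\
Semi-online & $m=2$ & at least $c\,s(n-s)/n-1$ & Theorem~\ref{thm:binary}\\
\hline
\end{tabular}
\caption{The least additive loss of a strategyproof rule. Here $c>0$ and $m_0$ are absolute constants. Without strategyproofness, loss zero is attainable online~\cite{chandak2026proportional}.}
\label{tab:loss}
\end{table}

\subsection{Related Work}
\paragraph{Proportionality in temporal voting.}
Lackner~\cite{lackner2020perpetual} initiated the study of voting rules that take earlier decisions into account. The axiom we use is due to Bulteau et al.~\cite{bulteau2021justified}. Chandak, Goel, and Peters~\cite{chandak2026proportional} show that an online version of Phragm\'en's rule satisfies it exactly. Hazon, Schmerler, and Teh~\cite{hazon2026ranked} obtain the value $\lfloor s(n-s)/n\rfloor$ for serial dictatorship and prove it optimal for a demanding version of PJR for rankings. Their lower bound comes from cyclic rankings and does not involve incentives. We use their count of the rounds in a schedule (Proposition~\ref{prop:schedules}).

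\paragraph{Incentives in temporal voting.}
Lackner, Maly, and Nardi~\cite{lackner2023free} study free riding in multi-issue decisions. Elkind, Neoh, and Teh~\cite{elkind2024temporal} study the compatibility of welfare maximization with strategyproofness and with proportionality. The closest work is that of Borodin and Lueger~\cite{borodin2026online}. Besides analyzing serial dictatorship, they introduce a weaker notion of strategyproofness for myopic voters, which Phragm\'en's rule satisfies. Our results concern voters who care about their total utility.

\paragraph{Impossibility and characterization theorems.}
Peters~\cite{peters2018proportionality} shows that strategyproofness conflicts with proportionality and weak efficiency in committee elections. Delemazure et al.~\cite{delemazure2023strategyproofness} prove an incompatibility for anonymous rules in party-approval elections, which correspond to temporal elections with unchanging ballots. Brandl et al.~\cite{brandl2021distribution} prove one between strategyproofness, efficiency, and a minimal share guarantee for dividing a budget. These proofs are computer-aided, and they rule out the exact axioms without describing the rules that come close. Barber\`a, Sonnenschein, and Zhou~\cite{barbera1991voting} show that strategyproof rules decide each issue separately when all separable preferences are allowed. Their theorem does not apply here, since our voters value all rounds equally.

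\paragraph{Techniques.}
Letting voters report an outcome that they are able to obtain is a standard step in arguments about option sets~\cite{barbera1990strategy}. To pass from groups to single voters, we use the linearity test of Blum, Luby, and Rubinfeld~\cite{blum1993self}. Farah~\cite{farah1998approximate} proves related stability results for approximate homomorphisms of Boolean algebras. Section~\ref{sec:binary} uses the theorem of Friedgut, Kalai, and Naor~\cite{friedgut2002boolean}, together with an averaging operator that also appears in work on testing conjunctions~\cite{filmus2020and}.

\section{Preliminaries}
\label{sec:preliminaries}
Write $[k]=\set{1,\dots,k}$. Let $N=[n]$ be the set of \emph{voters}, $C$ a set of $m\geq2$ \emph{candidates}, and $[T]$ the set of \emph{rounds}. A \emph{group} is a nonempty set of voters. Throughout, $T=qn+s$ with $0\leq s<n$. The notation $O(\cdot)$ hides absolute constants only.

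A \emph{report} is a sequence $\rho=(\rho_1,\dots,\rho_T)$ of nonempty subsets of $C$, where $\rho_t$ is the \emph{ballot} in round $t$. A report is \emph{broad} if all its ballots have at least three candidates. A \emph{profile} consists of one report for each voter. An \emph{outcome} is a sequence $w\in C^T$ of winners. We also regard $w$ as the report whose ballot in round $t$ is $\set{w_t}$. A voter with true report $\rho$ is satisfied in the rounds
\[
 \sat(\rho,w)=\set{t\in[T]:w_t\in\rho_t},
\]
and her \emph{utility} is $|\sat(\rho,w)|$.

\paragraph{Voting rules.}
For fixed $n$, $C$, and $T$, a \emph{rule} $f$ maps profiles to outcomes. A general rule is called \emph{offline}. A rule is \emph{semi-online} if the winner of round $t$ does not depend on the ballots of later rounds. A family of semi-online rules, one for each $T$, is \emph{online} if this winner does not depend on $T$ either.

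\subsection{Axioms}
\begin{definition}
Let $\eta\geq0$. A rule is \emph{$\eta$-strategyproof} if no voter can raise her utility by more than $\eta$ by submitting a report other than her true one, whatever the other voters report. It is \emph{strategyproof} if this holds for $\eta=0$.
\end{definition}

A group \emph{agrees} in a round if the ballots of its members have a common candidate. It is \emph{represented} in the round if the winner is on the ballot of some member.

\begin{definition}
Let $L\geq0$. A rule has \emph{additive loss $L$} if, in every profile, every group $S$ that agrees in all rounds is represented in at least $\lfloor T|S|/n\rfloor-L$ rounds.
\end{definition}

Loss zero is the weak form of PJR. Our lower bounds only use groups whose members submit identical reports, so they also apply to every stronger axiom.

\subsection{Schedules}
A \emph{schedule} is a map $d\colon[T]\to N$. Its \emph{dictatorship} selects, in round $t$, the first candidate on the ballot of voter $d(t)$ in a fixed order of $C$. Serial dictatorship uses the schedule $1,\dots,n,1,\dots,n,\dots$. The two counts in the next proposition are those of Hazon, Schmerler, and Teh~\cite[Section~4.3]{hazon2026ranked}.

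\begin{proposition}
\label{prop:schedules}
\begin{enumerate}[(i)]
\item The dictatorship of a schedule $d$ is strategyproof, and it represents every group $S$ in all rounds of $d^{-1}(S)$.
\item Serial dictatorship has additive loss $\lfloor s(n-s)/n\rfloor$.
\item For every schedule $d$, some group $S$ has $|d^{-1}(S)|\leq T|S|/n-s(n-s)/n$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{(i)} A voter's report affects only her own rounds, and she is satisfied in all of them when she is truthful.

\emph{(ii)} A group of $x$ voters has at least $qx+\max\set{0,x-n+s}$ turns and is owed $qx+\lfloor sx/n\rfloor$ rounds. The difference is largest at $x=n-s$.

\emph{(iii)} Let $S$ contain $n-s$ voters with the fewest rounds. If $|d^{-1}(S)|>q(n-s)$, then some member has at least $q+1$ rounds. So does each of the other $s$ voters, and the total exceeds $T$. Hence $|d^{-1}(S)|\leq q(n-s)$, which is the stated bound.
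\end{proof}

\section{Strategyproof Rules Follow a Schedule}
\label{sec:structure}
In this section and the next, $f$ is an $\eta$-strategyproof offline rule with additive loss $L$, and
\[
 K=L+1+n\eta,\qquad \Delta=K+\frac{T}{\sqrt m}.
\]

\begin{theorem}
\label{thm:schedule}
There is an absolute constant $\gamma$ for which the following holds. For every such rule $f$, there is a schedule $d$ such that, for every group $S$,
\begin{enumerate}[(i)]
\item the number $|d^{-1}(S)|$ differs from $T|S|/n$ by at most $\gamma\Delta$;
\item in every profile in which all members of $S$ submit the same broad report, they approve the winner in all but at most $\gamma\Delta$ rounds of $d^{-1}(S)$.
\end{enumerate}
\end{theorem}

Taking $S$ to be a single voter gives the asymptotic characterization.

\begin{corollary}
\label{cor:asymptotic}
Fix $n$, and consider a sequence of strategyproof rules with $T\to\infty$, $m\to\infty$, and additive loss $o(T)$. Each rule has a schedule that gives every voter $T/n+o(T)$ rounds and has the following property: in every profile of broad reports, the scheduled voter approves the winner in all but $o(T)$ rounds. Conversely, the dictatorship of any schedule giving every voter $T/n+o(T)$ rounds is strategyproof and has additive loss $o(T)$.
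\end{corollary}
\begin{proof}
Here $n\gamma\Delta=o(T)$, so Theorem~\ref{thm:schedule} gives the first statement. Proposition~\ref{prop:schedules}(i) gives the second.
\end{proof}

The proof of the theorem has three parts. Proportionality fixes how many rounds a group wins against the rest of the electorate, but not which ones. Section~\ref{sec:exchange} gives an operation on the ballots that keeps these rounds in place, since otherwise one side could ride free on the other. Section~\ref{sec:fixed} repeats the operation to show that the rounds hardly depend on the ballots at all. Section~\ref{sec:voters} shows that the rounds of a group are essentially the union of the rounds of its members.

If $m<6$, then $T\leq3\Delta$ and the theorem is trivial. We therefore assume $m\geq6$.

\subsection{Two Opposing Groups}
\label{sec:exchange}
Voters with the same true report gain little even by deviating together.

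\begin{lemma}
\label{lem:group}
Fix a group $S$ and the reports of all other voters.
\begin{enumerate}[(i)]
\item Suppose that the outcome is $w$ when every member of $S$ reports $\rho$, and $w'$ for some other reports of the members, not necessarily identical. Then $|\sat(\rho,w')|\leq|\sat(\rho,w)|+K$.
\item Suppose that some reports of the members produce the outcome $w'$, and that $w'_t\in\rho_t$ for all $t$. If every member reports $\rho$, then the winner is in $\rho_t$ in all but at most $K$ rounds $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Change the reports one at a time. Each voter reports $\rho$ just before her change, so the change raises the utility under $\rho$ by at most $\eta$. The total increase is at most $n\eta\leq K$. This proves (i), and (ii) is the case $|\sat(\rho,w')|=T$.
\end{proof}

Until Section~\ref{sec:voters}, fix a group $U\neq N$, its complement $\bar U$, and $\tau=T|U|/n$. We write $f(\rho,\sigma)$ for the outcome when all of $U$ report $\rho$ and all of $\bar U$ report $\sigma$. Both groups agree in every round, so $w=f(\rho,\sigma)$ satisfies
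\begin{equation}
 |\sat(\rho,w)|\geq\tau-K,\qquad |\sat(\sigma,w)|\geq T-\tau-K.
 \label{eq:shares}
\end{equation}
Call a set $J\subseteq[T]$ \emph{balanced} if $|J|$ differs from $\tau$ by at most $K$. We use two consequences of~\eqref{eq:shares}:
\begin{enumerate}[(F1)]
\item If $\rho_t\cap\sigma_t=\varnothing$ in all but $e$ rounds, then $w_t\in\rho_t\cup\sigma_t$ in all but at most $2K+e$ rounds.
\item If $\rho_t\cap\sigma_t=\varnothing$ in every round, then $\sat(\rho,w)$ is balanced.
\end{enumerate}

\begin{definition}
The pair $(\rho,\sigma)$ \emph{splits at $J$ with $e$ exceptions} if the following holds in all but at most $e$ rounds $t$. The ballots $\rho_t$ and $\sigma_t$ are disjoint, and the winner $f(\rho,\sigma)_t$ lies in $\rho_t$ if $t\in J$ and in $\sigma_t$ if $t\notin J$.
\end{definition}

The next lemma is the main step. Suppose that $U$ starts to approve the winners of the rounds held by $\bar U$, and that $\bar U$ responds by removing these candidates from its ballots. The removal costs $\bar U$ nothing: whichever side now wins such a round, $\bar U$ likes the winner. Hence the removal must not earn it other rounds.

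\begin{lemma}
\label{lem:exchange}
Let $J$ be balanced and let $w=f(\rho,\sigma)$. Let $\rho'$ and $\sigma'$ be reports such that $w_t\in\rho'_t$ in every round and, in all but at most $e$ rounds,
\begin{enumerate}[(a)]
\item $\sigma'_t\subseteq\sigma_t\setminus\rho'_t$;
\item $\rho'_t\cap\sigma_t=\varnothing$ if $t\in J$, and $\rho'_t\subseteq\sigma_t$ if $t\notin J$.
\end{enumerate}
Then $(\rho',\sigma')$ splits at $J$ with $14(K+e)$ exceptions.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:group}(ii), the winner in $f(\rho',\sigma)$ lies in $\rho'_t$ in all but $K$ rounds. By (b), the utility of $\sigma$ for this outcome is then at most $T-|J|+e+K$. Let $y=f(\rho',\sigma')$. Lemma~\ref{lem:group}(i), applied to $\bar U$, gives
\begin{equation}
 |\sat(\sigma,y)|\leq T-|J|+e+2K.
 \label{eq:no-gain}
\end{equation}

Call a round \emph{regular} if (a) and (b) hold and $y_t\in\rho'_t\cup\sigma'_t$. By (F1), at most $2K+2e$ rounds are not regular. Let $p$ count the regular rounds in $J$ with $y_t\in\sigma'_t$, and let $p'$ count the regular rounds outside $J$ with $y_t\in\rho'_t$.

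In a regular round outside $J$, both $\rho'_t$ and $\sigma'_t$ are contained in $\sigma_t$. Thus $\sat(\sigma,y)$ contains all these rounds, as well as the rounds counted by $p$. Comparing with~\eqref{eq:no-gain} gives $p\leq4K+3e$. Next,~\eqref{eq:shares} gives
\[
 T-\tau-K\leq|\sat(\sigma',y)|\leq(T-|J|-p')+p+(2K+2e).
\]
Since $J$ is balanced, it follows that $p'\leq8K+5e$. The number of exceptions is at most $p+p'+2K+2e\leq14K+10e$.
\end{proof}

The lemma is symmetric in the two groups. In its \emph{reversed} form, we require $w_t\in\sigma'_t$ in every round. Condition (a) becomes $\rho'_t\subseteq\rho_t\setminus\sigma'_t$. Condition (b) becomes $\sigma'_t\subseteq\rho_t$ for $t\in J$, and $\sigma'_t\cap\rho_t=\varnothing$ for $t\notin J$. The conclusion is the same.

\subsection{The Rounds of a Group}
\label{sec:fixed}
For $a\in C^T$, let $\bar a$ be the report with $\bar a_t=C\setminus\set{a_t}$, and put
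\[
 I(a)=\sat\bigl(a,f(a,\bar a)\bigr).
\]
This set is balanced by (F2). We use $I(a)$, for a random $a$, as a point of comparison for all profiles.

\begin{proposition}
\label{prop:fixed}
Consider any profile in which all members of $U$ submit the same broad report $\rho$. Let $w$ be its outcome, and let $A=\sat(\rho,w)$. If $a$ is uniform in $C^T$, then $\E\,|I(a)\setminus A|=O(\Delta)$.
\end{proposition}

The difficulty is that Lemma~\ref{lem:exchange} makes one group approve the winners, and these are chosen by the rule. They might be special candidates that the rule treats differently from the others. We apply the lemma three times to replace them by random candidates, and a fourth time to make the comparison with $I(a)$.

\begin{proof}
\emph{Making the groups disagree.}
In each round, choose a two-element set $\rho^0_t\subseteq\rho_t\setminus\set{w_t}$. Let $w^0=f(\rho^0,w)$ and $J=\sat(\rho^0,w^0)$. By (F2), $J$ is balanced.

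The members of $\bar U$ can obtain $w$ against $\rho$ by using their original reports. By Lemma~\ref{lem:group}(ii), the outcome $f(\rho,w)$ therefore equals $w$ in all but $K$ rounds, and its utility under $\rho$ is at most $|A|+K$. Lemma~\ref{lem:group}(i), applied to $U$, gives $|\sat(\rho,w^0)|\leq|A|+2K$. On the other hand, $w^0_t\in\rho_t$ for $t\in J$, and by (F1), $w^0_t=w_t$ in all but $2K$ rounds outside $J$. So $|\sat(\rho,w^0)|\geq|A\cup J|-2K$, and
\begin{equation}
 |J\setminus A|\leq4K.
 \label{eq:J-in-A}
\end{equation}
It remains to show that $\E\,|I(a)\setminus J|=O(\Delta)$.

\emph{Replacing the candidates.}
Let $r=\lceil\sqrt m\rceil$. Independently for each round, draw a uniform $r$-element set $R_t\subseteq C$, a uniform element $a_t\in R_t$, and an independent uniform candidate $b_t\in C$. Then $a$ is uniform in $C^T$. Define three pairs of reports, with outcomes $w^j=f(\rho^j,\sigma^j)$, as follows:
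\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 j & \rho^j_t & \sigma^j_t\text{ for }t\in J & \sigma^j_t\text{ for }t\notin J\\ \hline
 1 & \rho^0_t\setminus\set{w^0_t} & \set{w^0_t} & C\setminus\rho^0_t\\
 2 & R_t\cup\set{w^1_t} & \set{w^0_t} & \set{b_t}\\
 3 & R_t\setminus\set{w^2_t} & \set{w^2_t} & \set{w^2_t}
\end{array}
\]
All these ballots are nonempty. The outcomes $w^0$ and $w^1$ are not random. The outcomes $w^2$ and $w^3$ are functions of the sets $R_t$ and the candidates $b_t$. Let $e_j$ be the least number of exceptions with which $(\rho^j,\sigma^j)$ splits at $J$.

For $j=1$, apply the reversed lemma to $(\rho^0,w)$. Since $w^0_t\in\rho^0_t$ exactly when $t\in J$, its conditions hold in every round. Hence $e_1\leq14K$.

For $j=2$, call round $t$ \emph{fresh} if the three sets $R_t$, $\set{b_t}$, and $\rho^0_t\cup\set{w^1_t}$ are pairwise disjoint. A round fails to be fresh with probability at most $(4r+3)/m=O(1/\sqrt m)$. We apply Lemma~\ref{lem:exchange} to $(\rho^1,\sigma^1)$, and check (a) and (b) in every fresh round that is not an exception for $j=1$.
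\begin{itemize}
\item If $t\in J$, then $w^0_t\notin R_t$ because $w^0_t\in\rho^0_t$, and $w^1_t\neq w^0_t$ because $w^1_t\in\rho^1_t$. So $\rho^2_t$ is disjoint from $\sigma^1_t=\sigma^2_t$.
\item If $t\notin J$, then $R_t$, $w^1_t$, and $b_t$ all lie in $\sigma^1_t$, and $b_t\notin\rho^2_t$.
\end{itemize}
Hence $\E\,e_2=O(\Delta)$.

For $j=3$, apply the reversed lemma to $(\rho^2,\sigma^2)$. Condition (a) always holds. Condition (b) says that $w^2_t\in\rho^2_t$ exactly when $t\in J$, and it holds in every round that is not an exception for $j=2$. Hence $\E\,e_3=O(\Delta)$. Moreover, in all but $e_2+e_3$ rounds,
\begin{equation}
 w^3_t\in R_t\cup\set{b_t}.
 \label{eq:random-winner}
\end{equation}

\emph{Comparing with $I(a)$.}
Let $z=f(a,\bar a)$. We count two kinds of coincidence. Let $G$ be the number of rounds with $a_t\in\set{w^2_t,w^3_t}$. Given all the sets $R_t$ and candidates $b_t$, the candidate $a_t$ is uniform in $R_t$, so $\E\,G\leq2T/r$. Let $H$ be the number of rounds with $z_t\neq a_t$ and $z_t\in R_t\cup\set{b_t}$. Given $a$, the outcome $z$ is fixed, the set $R_t\setminus\set{a_t}$ is a uniform $(r-1)$-element subset of $C\setminus\set{a_t}$, and $b_t$ is uniform. So $\E\,H\leq(r+1)T/m$. Both expectations are $O(\Delta)$.

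Apply Lemma~\ref{lem:exchange} to $(a,\bar a)$ and the balanced set $I(a)$, with the new reports $z$ and $w^3$. Condition (b) holds by the definition of $I(a)$. Condition (a) says that $w^3_t\notin\set{a_t,z_t}$, and by~\eqref{eq:random-winner} it fails in at most $e_2+e_3+G+H$ rounds. Thus $(z,w^3)$ splits at $I(a)$ with $e_4$ exceptions, where $\E\,e_4=O(\Delta)$.

Finally, let $\bar U$ report $w^3$, and suppose that the true report of $U$ is $\rho^3$. By Lemma~\ref{lem:group}(ii), the outcome $f(\rho^3,w^3)$ equals $w^3$ in all but $K$ rounds. So $U$ has utility at most $|J|+e_3+K$ when it is truthful. Suppose that it reports $z$ instead. Apart from at most $e_4+G+e_3$ rounds, the following holds:
\begin{itemize}
\item for $t\in I(a)$, the winner is $z_t=a_t$, which lies in $R_t\setminus\set{w^2_t}=\rho^3_t$;
\item for $t\in J\setminus I(a)$, the winner is $w^3_t$, which lies in $\rho^3_t$.
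\end{itemize}
By Lemma~\ref{lem:group}(i), we obtain $|J\cup I(a)|-e_4-G-e_3\leq|J|+e_3+2K$. Taking expectations gives $\E\,|I(a)\setminus J|=O(\Delta)$, and~\eqref{eq:J-in-A} completes the proof.
\end{proof}

\subsection{From Groups to Single Voters}
\label{sec:voters}
We use the linearity test~\cite{blum1993self} in the following form~\cite[Section~1.6]{odonnell2014analysis}.

\begin{lemma}
\label{lem:linearity}
Let $g\colon2^N\to\set{0,1}$, and let $X$ and $Y$ be independent uniform subsets of $N$. Suppose that $g(X\sd Y)\not\equiv g(X)+g(Y)\pmod2$ with probability $\delta$. Then there is a set $D\subseteq N$ such that $g(X)\not\equiv|D\cap X|\pmod2$ with probability at most $\delta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:schedule}]
For a group $U\neq N$, consider the profile in which $U$ always approves three fixed candidates and $\bar U$ always approves the remaining ones. Let $\Lambda(U)$ be the set of rounds in which $U$ approves the winner. Put $\Lambda(\varnothing)=\varnothing$ and $\Lambda(N)=[T]$. By (F2), for every $U\subseteq N$,
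\begin{equation}
 \bigl||\Lambda(U)|-T|U|/n\bigr|\leq K.
 \label{eq:size}
\end{equation}
Now take any profile in which a group $U$ submits a common broad report, and let $A$ be the set of rounds in which it is satisfied. We claim that
\begin{equation}
 |\Lambda(U)\setminus A|=O(\Delta).
 \label{eq:keeps}
\end{equation}
For $U=N$, this is the proportionality guarantee. Otherwise, both $\Lambda(U)$ and $I(a)$ are balanced, so
\[
 |\Lambda(U)\setminus A|\leq|\Lambda(U)\setminus I(a)|+|I(a)\setminus A|
 \leq|I(a)\setminus\Lambda(U)|+2K+|I(a)\setminus A|.
\]
Taking expectations and applying Proposition~\ref{prop:fixed} twice proves~\eqref{eq:keeps}. It now suffices to find a schedule $d$ with $|\Lambda(U)\sd d^{-1}(U)|=O(\Delta)$ for all $U$. For sets of rounds, write $B\approx B'$ if $|B\sd B'|=O(\Delta)$.

\emph{The map $\Lambda$ is almost linear.}
Let two disjoint groups $U_1$ and $U_2$ approve disjoint triples of candidates in every round. They are never satisfied together, so~\eqref{eq:keeps} gives
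\begin{equation}
 |\Lambda(U_1)\cap\Lambda(U_2)|=O(\Delta).
 \label{eq:disjoint}
\end{equation}
Let $U_1,U_2,U_3$ partition $N$, with empty parts allowed. By~\eqref{eq:size} and~\eqref{eq:disjoint}, all but $O(\Delta)$ rounds lie in exactly one of the sets $\Lambda(U_j)$. Comparing with the partition $U_1\cup U_2,\varnothing,U_3$ gives $\Lambda(U_1\cup U_2)\approx\Lambda(U_1)\sd\Lambda(U_2)$. Apply this to the three pairs of sets among $X\setminus Y$, $Y\setminus X$, and $X\cap Y$. We obtain, for all $X,Y\subseteq N$,
\begin{equation}
 \Lambda(X\sd Y)\approx\Lambda(X)\sd\Lambda(Y).
 \label{eq:linear}
\end{equation}

\emph{It is close to a linear map.}
For each round $t$, apply Lemma~\ref{lem:linearity} to the indicator of $t\in\Lambda(X)$, and call the resulting set $D_t$. By~\eqref{eq:linear}, the failure probabilities of the $T$ tests sum to $O(\Delta)$. Put $\Pi(X)=\set{t:|D_t\cap X|\text{ is odd}}$. Then $\E\,|\Lambda(X)\sd\Pi(X)|=O(\Delta)$ for a uniform $X$. For any fixed $U$, we have $\Lambda(U)\approx\Lambda(U\sd X)\sd\Lambda(X)$ and $\Pi(U)=\Pi(U\sd X)\sd\Pi(X)$. Both $X$ and $U\sd X$ are uniform, so averaging over $X$ gives $\Lambda(U)\approx\Pi(U)$ for every $U$.

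\emph{Almost every set $D_t$ is a single voter.}
Since $\Pi(N)\approx[T]$, only $O(\Delta)$ of the sets $D_t$ are empty. Place each voter independently and uniformly in one of three parts $U_1,U_2,U_3$. If $|D_t|\geq2$, then $t\in\Pi(U_1)\cap\Pi(U_2)$ with probability at least $1/9$. Indeed, after all but two members of $D_t$ have been placed, at least one of the nine placements of the last two makes both intersections odd. By~\eqref{eq:disjoint}, the set $\Pi(U_1)\cap\Pi(U_2)$ always has size $O(\Delta)$. So only $O(\Delta)$ rounds have $|D_t|\geq2$.

Let $d(t)$ be the unique member of $D_t$ when $|D_t|=1$, and an arbitrary voter otherwise. Then $d^{-1}(U)\approx\Pi(U)\approx\Lambda(U)$ for every $U$. Parts (i) and (ii) follow from~\eqref{eq:size} and~\eqref{eq:keeps}, respectively.
\end{proof}

\section{Consequences for Proportionality and Efficiency}
\label{sec:consequences}

\subsection{Optimal Additive Guarantees}
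Unless $n$ divides $T$, a schedule cannot treat all voters equally. By Theorem~\ref{thm:schedule}, a strategyproof rule inherits this imbalance. The resulting bound concerns the rule's loss over all profiles, so broad reports play no part in its statement.

\begin{theorem}
\label{thm:loss}
The additive loss $L$ of every strategyproof offline rule satisfies
\[
 L\geq\frac{s(n-s)}{\gamma n}-1-\frac{T}{\sqrt m}.
\]
Consequently, if $m\geq T^2$, then the least additive loss $L^*$ of a strategyproof rule satisfies $L^*+1=\Theta(1+s(n-s)/n)$, and serial dictatorship attains this order. If $m\geq16\gamma^2$ and $T=\lfloor n/2\rfloor$, then $L\geq T/(4\gamma)-1$.
\end{theorem}
\begin{proof}
Let $d$ be the schedule from Theorem~\ref{thm:schedule}, and let $S$ be the group from Proposition~\ref{prop:schedules}(iii). Part (i) of the theorem gives $s(n-s)/n\leq\gamma\Delta$. For $\eta=0$, this is the displayed inequality. If $m\geq T^2$, then $T/\sqrt m\leq1$, and Proposition~\ref{prop:schedules}(ii) gives the matching upper bound. If $T=\lfloor n/2\rfloor$, then $s=T$ and $s(n-s)/n\geq T/2$, which gives the last claim.
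\end{proof}

An online rule must work at the horizon $\lfloor n/2\rfloor$ among others. Thus the best loss that a strategyproof online rule can guarantee over all horizons and candidate sets is $\Theta(n)$.

\subsection{Pareto Optimality}
A dictatorship forgoes compromises. Suppose that there are three voters, and that in every round the two who are not scheduled agree with each other against the dictator. Each voter wins a third of the rounds, although majority voting would give each two thirds. The next theorem shows that this defect is shared by all rules with small $\Delta$.

\begin{theorem}
\label{thm:efficiency}
Let $n\geq3$ and $m\geq3n+1$. There is a profile on which $f$ gives every voter utility at most $T/n+(n+1)\gamma\Delta$, while another outcome gives every voter utility at least $T-T/n-\gamma\Delta$.
\end{theorem}
\begin{proof}
Let $d$ be the schedule from Theorem~\ref{thm:schedule}. Each voter $i$ always approves three candidates that no other voter approves. She also approves a further candidate $c^*$, the same for all voters, in every round with $d(t)\neq i$.

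By part (ii) of the theorem, applied to each voter, there are at most $n\gamma\Delta$ rounds in which $d(t)$ does not approve the winner. In every other round, the winner is one of the three candidates of $d(t)$, and nobody else is satisfied. So voter $i$ has utility at most $|d^{-1}(i)|+n\gamma\Delta$. Selecting $c^*$ in every round gives her $T-|d^{-1}(i)|$. Part (i) gives both bounds.
\end{proof}

A rule is \emph{weakly Pareto optimal} if no outcome gives every voter a higher utility than the rule does.

\begin{corollary}
\label{cor:efficiency}
Let $n\geq3$ and $m\geq3n+1$. Every weakly Pareto optimal, $\eta$-strategyproof rule with additive loss $L$ satisfies
\[
 L+1+n\eta+\frac{T}{\sqrt m}\geq\frac{T}{3\gamma(n+2)}.
\]
\end{corollary}
\begin{proof}
Weak Pareto optimality and Theorem~\ref{thm:efficiency} require $(n+2)\gamma\Delta\geq T(1-2/n)\geq T/3$.
\end{proof}

Thus, for a fixed electorate and sufficiently many candidates, a strategyproof rule that is weakly Pareto optimal has loss linear in $T$. Conversely, once $m$ and $T$ are large, any rule that is weakly Pareto optimal and satisfies PJR lets some voter gain $\Omega(T/n^2)$ rounds by lying.

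\section{Two Candidates}
\label{sec:binary}
With two candidates, there is no room for the replacements in Proposition~\ref{prop:fixed}. For semi-online rules, however, strategyproofness has a more direct effect: the rule cannot remember who has been served.

\begin{theorem}
\label{thm:binary}
There is an absolute constant $\gamma'$ such that, for $m=2$, the additive loss of every strategyproof semi-online rule is at least $s(n-s)/(\gamma'n)-1$.
\end{theorem}

Call a round \emph{strict} if every voter approves exactly one candidate in it.

\begin{lemma}
\label{lem:memory}
Let $m=2$, let the rule be strategyproof and semi-online, and suppose that rounds $1,\dots,t$ are strict.
\begin{enumerate}[(i)]
\item If a voter switches her ballot in round $t$ to the winner of that round, then this winner does not change.
\item The winner of round $t$ is determined by the earlier winners and the ballots of round $t$.
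\end{enumerate}
\end{lemma}
\begin{proof}
\emph{(i)} Suppose that the winner changes. Let the voter's true ballot be the one after the switch, and let her approve both candidates in all later rounds. She gains a round by undoing the switch, a contradiction.

\emph{(ii)} Let voter $i$ switch her ballot in a round $j<t$ to the winner of that round. By (i), this winner is unchanged. Suppose that a later winner changes, and let $j'\leq t$ be the first such round. In both profiles, let $i$ approve both candidates after round $j'$; this does not affect the winners up to round $j'$. The profiles differ only in her report, and she is satisfied in round $j'$ in exactly one of them. If the other profile is the truthful one, then she gains a round by lying.

So the switch changes none of the first $t$ winners. By repeating it, we make each round before $t$ unanimous for its winner. The resulting ballots depend only on those winners.
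\end{proof}

Each round is therefore decided by a monotone Boolean function. We need the fact that such a function treats groups of a quarter of the voters worse than a dictatorship does, unless it is close to a dictatorship. The proof is in Appendix~\ref{app:boolean}.

\begin{lemma}
\label{lem:boolean}
There is an absolute constant $\kappa$ with the following property. Let $X$ and $Y$ be independent uniform subsets of $N$, and let $g\colon2^N\to\set{0,1}$ be monotone with $\E\,g(X)\leq1/2$. Then $\delta=1/4-\E\,g(X\cap Y)$ is nonnegative, and some voter $i$ satisfies $\E\,g(X\setminus\set{i})\leq\kappa\delta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
We choose winners $c_1,\dots,c_T$ inductively, using strict rounds only. Given $c_1,\dots,c_{t-1}$, the winner of round $t$ is a function of the ballots of that round, by Lemma~\ref{lem:memory}(ii). Let $c_t$ be a candidate that wins for at least half of the $2^n$ strict choices of ballots. Put $g_t(X)=1$ if the other candidate wins when exactly the voters in $X$ approve it, and $g_t(X)=0$ otherwise. Then $g_t$ is monotone by Lemma~\ref{lem:memory}(i), and $\E\,g_t(X)\leq1/2$. In particular, $g_t(\varnothing)=0$.

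Fix a group $S$. In a round with $g_t(S)=1$, let everyone approve $c_t$. In a round with $g_t(S)=0$, let $S$ approve the other candidate and let the remaining voters approve $c_t$. The winners are $c_1,\dots,c_T$, and $S$ is represented exactly when $g_t(S)=1$. If the rule has additive loss $L$, then
\begin{equation}
 \sum_{t=1}^T g_t(S)\geq\frac{T|S|}{n}-(L+1)\qquad\text{for all }S\subseteq N.
 \label{eq:binary}
\end{equation}
Let $\delta_t$ and $d(t)$ be the number and the voter that Lemma~\ref{lem:boolean} gives for $g_t$. Averaging~\eqref{eq:binary} over $S=X\cap Y$ yields $\sum_t\delta_t\leq L+1$.

Now let $S$ be the group that Proposition~\ref{prop:schedules}(iii) gives for $d$. By monotonicity, $\E\,g_t(X\cap S)$ is at most $1/2$ if $d(t)\in S$, and at most $\kappa\delta_t$ otherwise. Averaging~\eqref{eq:binary} over the sets $X\cap S$ gives
\[
 \frac{T|S|}{2n}-(L+1)\leq\frac{|d^{-1}(S)|}{2}+\kappa(L+1).
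\]
Hence $s(n-s)/n\leq2(\kappa+1)(L+1)$.
\end{proof}

\section{Discussion}
Strategyproofness and proportionality can be combined in temporal voting by handing out the rounds in advance, and our results show that there is little else to be done. A rule may inspect the whole profile, but if it is strategyproof and has small loss, then the rounds secured by a group with broad ballots are almost independent of that profile. This accounts for both weaknesses of serial dictatorship: its additive loss, and its inability to exploit agreement among the voters who are not scheduled.

Our theorems leave some cases open. Does Theorem~\ref{thm:schedule}(ii) hold for voters who approve only one or two candidates? The proof needs a spare approved candidate to which a group can move at no cost. Can the term $T/\sqrt m$ be removed for offline rules, as Theorem~\ref{thm:binary} does for the loss of semi-online rules with two candidates? Our constants are large and we have not tried to optimize them, so we do not know whether serial dictatorship is exactly optimal. Finally, the proofs choose a voter's true report after seeing an outcome. They therefore do not apply to randomized rules that are strategyproof only in expectation.

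\appendix
\section{Omitted Proof from Section~\ref{sec:binary}}
\label{app:boolean}

\subsection{Proof of Lemma~\ref{lem:boolean}}
For a real function $h$ on $2^N$, let $\widehat h(D)$ be its Fourier coefficients under the uniform distribution, and let $W(h)=\sum_{|D|\geq2}\widehat h(D)^2$. The theorem of Friedgut, Kalai, and Naor~\cite{friedgut2002boolean} states the following. Every $g\colon2^N\to\set{0,1}$ differs on at most an $O(W(g))$ fraction of its inputs from a constant, from the indicator of $i\in X$, or from the indicator of $i\notin X$, for some $i\in N$.

Put $\mu=\E\,g(X)\leq1/2$ and $h(X)=\E_Y\,g(X\cap Y)$, and let $\nu=\E\,h=1/4-\delta$. Monotonicity gives $g(X\cap Y)\leq g(X)g(Y)$, so $0\leq h\leq g/2$. Hence $\nu\leq\mu/2\leq1/4$. This shows that $\delta\geq0$, that $\mu\geq1/2-2\delta$, and that $\E(g/2-h)\leq\delta$. Since $0\leq g/2-h\leq1/2$ and $g/4-h^2\leq g/2-h$, we obtain
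\[
 \E(g-2h)^2\leq2\delta,\qquad
 \operatorname{Var}h\geq\frac\mu4-\delta-\frac1{16}\geq\frac1{16}-\frac{3\delta}{2}.
\]

The set $X\cap Y$ contains each voter independently with probability $1/4$. The products of the functions $\varphi_i(Z)=(4\cdot\mathbf 1[i\in Z]-1)/\sqrt3$ form an orthonormal basis for this distribution. Moreover, $\E_Y\,\varphi_i(X\cap Y)=(2\cdot\mathbf 1[i\in X]-1)/\sqrt3$. So the coefficient of $g$ at $D$ in this basis has absolute value $3^{|D|/2}|\widehat h(D)|$, and Parseval's identity gives
\[
 \sum_{D\neq\varnothing}3^{|D|}\,\widehat h(D)^2=\nu(1-\nu)\leq\frac3{16}.
\]
Subtracting $3\operatorname{Var}h$ leaves $6W(h)\leq9\delta/2$. Therefore
\[
 W(g)\leq2W(2h)+2\,\E(g-2h)^2\leq10\delta.
\]

If $\delta$ exceeds a small absolute constant, then the lemma holds for any voter once $\kappa$ is large enough. Otherwise, $g$ is far from both constants, because $1/2-2\delta\leq\mu\leq1/2$. Being monotone, it also differs from the indicator of $i\notin X$ on at least half of its inputs, for every $i$. So for some $i$, it differs from the indicator of $i\in X$ with probability $O(\delta)$. Conditioning on $i\notin X$ at most doubles this probability, which gives $\E\,g(X\setminus\set{i})=O(\delta)$. \qed

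\end{document}
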